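\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}

\title{Random clusters for all charges in the Villain and XY models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dub\'edat and Falconet compared $\langle\cos k\theta_x\rangle$ in the Villain and XY models with a connection probability for $k=1,2$, and asked about higher charges. We construct random clusters that represent all multi-point correlations with integer charges. In particular, $\langle\cos k\theta_x\rangle$ equals the probability that $k$ distinct clusters join $x$ to the boundary. We prove that no representation of the original type, by conditionally independent bonds, exists for $k\geq3$. For $k=1,2$, we find the optimal constants in the original comparison and show that the ratio tends to $\pi/4$ on $\Z^2$ at every temperature.
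\end{abstract}

\section{Introduction}

In the XY and Villain models, each vertex of a graph carries a spin $e^{i\theta_x}$ in the unit circle $\U$. The basic observables are the fields $e^{ik\theta_x}$, indexed by a charge $k\in\Z$. In the plane and at low temperature, the two-point function decays polynomially \cite{FS81}, and the Gaussian picture predicts for charge $k$ an exponent proportional to $k^2$; see \cite{PW,OAI} for recent work on this picture. Each charge should thus correspond to its own geometric event.

\medskip

For $k=1$, such an event comes from the clusters of Wolff \cite{Wolff}, studied by Chayes \cite{Chayes} and more recently in \cite{AGS,DL,DHY}. One fixes a reflection of $\U$ and opens bonds independently given the spins, in such a way that clusters can be reflected. Dub\'edat and Falconet \cite[Theorem 4.5]{DF} coupled two of these bond configurations and proved, for spins equal to $1$ on a boundary $\partial$, that
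\begin{equation}\label{eq:DF}
\delta\leq\frac{\langle\cos\theta_x\rangle}{\P(x\leftrightarrow\partial)}\leq1,\qquad
\delta\leq\frac{\langle\cos2\theta_x\rangle}{\P(x\stackrel{1}{\leftrightarrow}\partial,\ x\stackrel{2}{\leftrightarrow}\partial)}\leq1,
\end{equation}
where $\delta>0$ depends on the interaction and on the degree of $x$. In \cite[Section 5.3]{DF}, they asked for a cluster representation of $\langle e^{ik\theta_x}\rangle$ for $k\geq3$ and of general multi-point correlations, and whether the ratios in \eqref{eq:DF} converge.

\medskip

We answer these questions. Theorem \ref{thm:main} provides a single random cluster model that encodes every correlation $\langle\prod_je^{ik_j\theta_{x_j}}\rangle$. Its clusters are loops and boundary-to-boundary paths, and they pass through marks $(x,1),(x,2),\dots$ attached to each vertex. On any finite graph and for every $k\geq1$, the theorem gives
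$$
\langle\cos k\theta_x\rangle=\P\big((x,1),\dots,(x,k)\text{ lie in $k$ distinct clusters, all connected to }\partial\big).
$$
These clusters can be sampled from the bonds of \cite{DF}, by taking a uniform even subgraph and then making local choices (Proposition \ref{prop:coupling}). Some departure from the framework of \eqref{eq:DF} is necessary: Theorem \ref{thm:nogo} shows that \eqref{eq:DF} has no analogue for $k\geq3$, whatever the number of bond configurations and the local rule used to open them. Finally, for $k=1,2$, Theorem \ref{thm:sharp} replaces $\delta$ by $2/\pi$ for all the interactions of \cite{DF}, and by the optimal constant $\pi/4$ for the Villain and XY models. For these two models the ratios converge along any exhaustion of an infinite graph, with limit $\pi/4$ on $\Z^2$ (Proposition \ref{prop:limit}).

\medskip

Loop expansions of spin systems are classical \cite{BFS}. The results closest to Theorem \ref{thm:main} are those of Benassi and Ueltschi \cite{BU}, whose wire formalism we use, and of van Engelenburg and Lis \cite{EL}. The latter express the charge two correlation $\langle e^{2i(\theta_x-\theta_y)}\rangle$ of the XY model through loop connectivities by reversing paths, and treat squares and products of correlations with two copies of the model. Reversing a path changes a charge by two. We reach all charges by expanding in the half angle $\theta/2$, in which every observable has even charge. Expansions of this kind are known in physics for projective spin models \cite{WolffCP,NCSOS}, and our model can be viewed as a classical counterpart of the quantum loop models of \cite{Toth,AN,Ueltschi}. We have not found the identities below, or their Villain version, in these works.

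\medskip

Section 2 contains the definitions and two properties of the Villain and XY weights. The clusters are constructed in Section 3. Section 4 is devoted to the optimal constants in \eqref{eq:DF}, and Section 5 to the obstruction for $k\geq3$. In Section 6, we treat the Heisenberg model and state what remains open.

\section{The O($2$) model and half angles}

\paragraph{Definition of the model.} Let $\mc G=(V,E)$ be a finite connected graph with a boundary $\partial\subset V$, and let $V^\circ=V\setminus\partial$. The boundary may be empty in Section 3, and is non-empty otherwise. We identify $\U$ with $\R/2\pi\Z$ and write $d\theta$ for its uniform \emph{probability} measure. Given a continuous even function $w:\U\to(0,\infty)$, we denote by $\langle\cdot\rangle$ the expectation under
$$
\frac1{\mc Z}\prod_{(xy)\in E}w(\theta_x-\theta_y)\prod_{x\in V^\circ}d\theta_x,\qquad\theta_x=0\text{ for }x\in\partial.
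$$
The XY model is $w(\theta)=e^{\beta\cos\theta}$ with $\beta>0$. The Villain model is $w(\theta)=\sum_{j\in\Z}e^{-tj^2/2}e^{ij\theta}$ with $t>0$. Its extension to the cable system is obtained by placing an independent $\U$-valued Brownian bridge of duration $t$ on each edge.

\paragraph{Half angles.} We call $w$ \emph{absolutely monotone} if
\begin{equation}\label{eq:AM}
w(\theta)=\sum_{n\geq0}b_n\cos^{2n}(\theta/2),\qquad b_n\geq0.
\end{equation}
Since $2\cos^2(\theta/2)=1+\cos\theta$, this holds for the XY model with $b_n=e^{-\beta}(2\beta)^n/n!$. For the Villain model, the Jacobi triple product with $q=e^{-t/2}$ reads
\begin{equation}\label{eq:jacobi}
w(\theta)=\prod_{l\geq1}(1-q^{2l})\big(1+q^{4l-2}+2q^{2l-1}\cos\theta\big).
\end{equation}
As $1+r^2+2r\cos\theta=(1-r)^2+4r\cos^2(\theta/2)$, this weight is absolutely monotone too.

\paragraph{Log-concavity in the charge.} The next lemma is needed in Sections 4 and 5. The argument is the one used to count orientations of a graph with stable polynomials, see \cite{CS}.

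\begin{Lem}\label{lem:logconcave}
In the Villain or XY model, let $x\in V^\circ$ and $m_j=\langle\cos j\theta_x\rangle$. Then $m_j>0$ and $m_{j-1}m_{j+1}\leq m_j^2$ for all $j\in\Z$. In particular, $m_{j+l}\leq m_jm_l$ for $j,l\geq0$.
\end{Lem}

\begin{proof}
The Fourier coefficients of $w$ are positive. Expanding each edge writes $\mc Zm_j$ as a sum of positive terms indexed by the integer flows of strength $j$ from $x$ to $\partial$, so $m_j>0$.

Up to constants, $w$ is a uniform limit of finite products of factors $1+r^2+2r\cos\theta$ with $r>0$. This follows from \eqref{eq:jacobi} for the Villain model, and from the approximation $(1+\beta\cos\theta/N)^N$ for the XY model. It is enough to prove log-concavity for such products. Merge $\partial$ into one vertex $o$ and put $z_y=e^{i\theta_y}$. Then
$$
1+r^2+2r\cos(\theta_y-\theta_{y'})=\frac{(z_y+rz_{y'})(z_{y'}+rz_y)}{z_yz_{y'}}.
$$
The Gibbs weight is therefore $P(z)\prod_yz_y^{-D_y}$ for some integers $D_y$, where the polynomial $P$ is \emph{stable}: it does not vanish when all the variables have positive imaginary part. Differentiating a stable polynomial, or setting a variable to a real value, yields a stable polynomial or zero \cite[Lemma 2.4]{Wagner}. Integrating out $\theta_y$ extracts the coefficient of $z_y^{D_y}$, which is a composition of these operations. Do so for all $y\neq x,o$ and set $z_o=1$. We obtain that $\sum_jm_jz^{j+D_x}$ is a stable polynomial with real coefficients, so its roots are real. Newton's inequalities give the log-concavity. The last claim follows because $m_0=1$.
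\end{proof}

\section{Random clusters for all charges}

In this section, $w$ is any weight of the form \eqref{eq:AM}.

\paragraph{Strands, marks and clusters.} A \emph{mark} at $x\in V^\circ$ is a pair $(x,l)$ with $l\geq1$. Fix a finite set $\mc M$ of marks. A configuration consists of:
\begin{enumerate}
\item an integer $n_e\geq0$ for each edge $e$, which then carries $2n_e$ labelled \emph{strands};
\item a pairing, at each $x\in V^\circ$, of the ends located at $x$. Here each mark at $x$ counts as one more strand, with two labelled ends, both at $x$.
\end{enumerate}
There are $2d_x$ ends at $x$, where $d_x$ is the sum of $\sum_{e\ni x}n_e$ and of the number of marks of $\mc M$ at $x$. Gluing paired ends splits the strands into \emph{clusters}. A cluster is either a closed \emph{loop} or a \emph{chord}, that is, a path with both extremities in $\partial$. Let $\P_{\mc M}$ be the probability measure proportional to
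\begin{equation}\label{eq:weight}
2^{\#\text{loops}}\prod_{e\in E}b_{n_e}\prod_{x\in V^\circ}\frac1{2^{d_x}d_x!}.
\end{equation}
The total mass of \eqref{eq:weight} is $\mc Z$, as the proof of Theorem \ref{thm:main} will show.

These measures are consistent. Indeed, consider a configuration with $d$ pairs at $x$. A new mark at $x$ can be inserted in one of these pairs, in $2d$ ways, or closed into a new loop, which has weight $2$. The total $2d+2$ cancels the change in the last product of \eqref{eq:weight}. Hence $\P_{\mc M\cup\{\mu\}}$ is obtained from $\P_{\mc M}$ by inserting $\mu$ in each pair at $x$ with probability $1/(d+1)$, with a uniform orientation, and by making it a loop otherwise. We can thus insert all marks successively under a single measure $\P$. Later insertions change neither the clusters of the earlier marks nor their order along these clusters.

\paragraph{Correlations and connectivity.} Let $x_1,\dots,x_n\in V^\circ$ be distinct and let $k_1,\dots,k_n\in\Z$. Give the sign of $k_j$ to the marks $(x_j,1),\dots,(x_j,|k_j|)$. Let $K_+$ and $K_-$ be the numbers of positive and negative marks, $K=K_++K_-$, and let $N$ be the number of clusters containing a signed mark. Let $\mc A$ be the event that the signs alternate along every cluster. On a loop, alternation is cyclic, so it requires an even number of signed marks.

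\begin{thm}\label{thm:main}
For the Villain model, the XY model, and any absolutely monotone weight,
\begin{equation}\label{eq:main}
\Big\langle\prod_{j=1}^ne^{ik_j\theta_{x_j}}\Big\rangle=\E\big(2^{K-N}\ind_{\mc A}\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:twosided}
\P(\mc A)\leq\Big\langle\prod_{j=1}^ne^{ik_j\theta_{x_j}}\Big\rangle\leq4^{\min(K_+,K_-)}\,\P(\mc A).
\end{equation}
If all the $k_j$ are non-negative, the correlation equals the probability that the $K$ signed marks lie on $K$ distinct chords. In particular,
\begin{equation}\label{eq:onepoint}
\langle\cos k\theta_x\rangle=\P\big((x,1),\dots,(x,k)\text{ lie on $k$ distinct chords}\big).
\end{equation}
\end{thm}

The point of the proof is that the interaction, the observables $e^{\pm i\theta_x}$ and the constant $1$ are all even polynomials in the half angle vector. They can then be expanded over the same configurations.

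\begin{proof}
Let $\psi_x=(\cos(\theta_x/2),\sin(\theta_x/2))^T$. This vector is defined up to a sign, which will never matter. On $\partial$ it equals $\psi_\partial=(1,0)^T$. We have $w(\theta_x-\theta_y)=\sum_nb_n(\psi_x\cdot\psi_y)^{2n}$, so each strand on $(xy)$ stands for a factor $\psi_x\cdot\psi_y$. For any vectors $v_1,\dots,v_{2d}$,
\begin{equation}\label{eq:wick}
\int\prod_{l=1}^{2d}(v_l\cdot\psi_x)\,d\theta_x=\frac1{2^dd!}\sum_{\text{pairings}}\ \prod_{\text{pairs }\{l,l'\}}v_l\cdot v_{l'}.
\end{equation}
This is Wick's formula for a standard Gaussian vector $X$ in $\R^2$, divided by $\E|X|^{2d}=2^dd!$.

Attach a symmetric $2\times2$ matrix $A_\mu$ to each mark $\mu\in\mc M$, and let $x(\mu)$ be the vertex of $\mu$. Expand the weights, which is legitimate since $\sum_nb_n=w(0)<\infty$, and apply \eqref{eq:wick} at every vertex of $V^\circ$. The indices are then contracted along the clusters, and we get
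\begin{equation}\label{eq:expansion}
\mc Z\Big\langle\prod_{\mu\in\mc M}\psi_{x(\mu)}^TA_\mu\psi_{x(\mu)}\Big\rangle
=\sum_{\text{config.}}\prod_eb_{n_e}\prod_x\frac1{2^{d_x}d_x!}\prod_{\text{loops }\gamma}\tr A_\gamma\prod_{\text{chords }\gamma}\psi_\partial^TA_\gamma\psi_\partial,
\end{equation}
where $A_\gamma$ is the ordered product of the matrices met along $\gamma$. When every $A_\mu$ is the identity, this says that \eqref{eq:weight} has total mass $\mc Z$.

Now let $\mc M$ be the set of signed marks. Put $\zeta_\pm=(1,\pm i)^T$ and $A_\mu=\zeta_\pm\zeta_\pm^T$ according to the sign of $\mu$, so that $\psi_x^TA_\mu\psi_x=e^{\pm i\theta_x}$. We have
$$
\zeta_+^T\zeta_+=\zeta_-^T\zeta_-=0,\qquad\zeta_+^T\zeta_-=2,\qquad\psi_\partial^T\zeta_\pm=1.
$$
A cluster along which the signs do not alternate thus contributes $0$ to \eqref{eq:expansion}. If it has $l\geq1$ alternating marks, it contributes $2^l$ in the case of a loop and $2^{l-1}$ in the case of a chord. In both cases this is $2^{l-1}$ times its weight in \eqref{eq:weight}. Taking the product over clusters proves \eqref{eq:main}.

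Among $l$ alternating marks, at least $(l-1)/2$ have any given sign. Hence $0\leq K-N\leq2\min(K_+,K_-)$ on $\mc A$, which gives \eqref{eq:twosided}. When $K_-=0$, the event $\mc A$ means that no loop contains a signed mark and no chord contains two. The last two claims follow.
\end{proof}

\paragraph{Remark.} With free boundary conditions and $x\neq y$, \eqref{eq:main} says that $\langle\cos(\theta_x-\theta_y)\rangle$ is twice the probability that $(x,1)$ and $(y,1)$ are on the same loop. For $\langle\cos k(\theta_x-\theta_y)\rangle$, one may also use \eqref{eq:onepoint} with $\partial=\{y\}$.

\paragraph{Remark.} The estimates \eqref{eq:DF} hold whenever $w=\rho(\cos\theta)$ with $\rho$ increasing and strictly convex. A stronger hypothesis is needed for higher charges: $\rho(c)=10+4c+c^2-c^3/4$ has these properties, but gives $\langle\cos3\theta_x\rangle<0$ on a single edge.

\paragraph{Coupling with the spins.} We now build the clusters on top of the spins. Take $\theta_x\in(-\pi,\pi]$ and set $c_x=\cos(\theta_x/2)$, $s_x=|\sin(\theta_x/2)|$ and $\tau_x=\sgn\theta_x$. A \emph{bundle} on $e=(xy)$ is an integer $n_e$ together with a coloring of the $2n_e$ strands in red and blue. Its weight is $b_{n_e}(c_xc_y)^{\#\text{red}}(s_xs_y)^{\#\text{blue}}$. Let $w^0_e$ and $w^1_e$ be the total weights of the bundles with an even and an odd number of blue strands, so that $w(\theta_x-\theta_y)=w^0_e+\tau_x\tau_yw^1_e$. Given the spins, proceed as follows.
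\begin{enumerate}
\item Open the edges independently, with probability $\ind_{\tau_x=\tau_y}\,2w^1_e/(w^0_e+w^1_e)$. Call $\omega$ the set of open edges.
\item Choose $\eta$ uniformly among the subsets of $\omega$ in which all degrees are even.
\item On each edge $e$, sample a bundle proportionally to its weight, conditioned to have an odd number of blue strands if $e\in\eta$ and an even number otherwise. Color each mark of $\mc M$ at $x$ red with probability $c_x^2$, and blue otherwise.
\item At each $x\in V^\circ$, pair the red ends uniformly and pair the blue ends uniformly.
\end{enumerate}
The bonds in the first step are those of \cite{Wolff,Chayes,DF} for the reflection $\theta\mapsto-\theta$. In the Villain model, they are the edges whose Brownian bridge avoids $\{0,\pi\}$. The second step is the passage from the FK model to even subgraphs of Grimmett and Janson \cite{GJ}.

\begin{Prop}\label{prop:coupling}
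The resulting configuration has law $\P_{\mc M}$. Conditionally on it, the chords are red and the loops have independent uniform colors.
\end{Prop}

\begin{proof}
Edges touching $\partial$ have $w_e^1=0$, and are closed. Given $|\theta|$, the weight of $(\tau,\omega)$ is $\prod_{e\in\omega}2w^1_e\ind_{\tau_x=\tau_y}\prod_{e\notin\omega}(w^0_e-w^1_e)$. Summing over $\tau$ gives a factor $2^\kappa$, where $\kappa$ is the number of components of $(V^\circ,\omega)$. There are $2^{|\omega|-|V^\circ|+\kappa}$ choices for $\eta$. Up to a constant, $(|\theta|,\omega,\eta)$ therefore has weight $\prod_{e\in\omega}w^1_e\prod_{e\notin\omega}(w^0_e-w^1_e)$. The sum over $\omega\supset\eta$ is $\prod_{e\in\eta}w^1_e\prod_{e\notin\eta}w^0_e$.

After the third step, the weight is thus $\prod_eb_{n_e}\prod_{x\in V^\circ}c_x^{2p_x}s_x^{2q_x}$. Here $2p_x$ and $2q_x$ are the numbers of red and blue ends at $x$, which are constrained to be even, and no blue strand touches $\partial$. By \eqref{eq:wick},
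$$
\int c_x^{2p_x}s_x^{2q_x}\,d\theta_x=\frac{(2p_x-1)!!\,(2q_x-1)!!}{2^{d_x}d_x!},
$$
and the numerator is the number of choices at $x$ in the fourth step. So every configuration with monochromatic clusters and red chords has weight $\prod_eb_{n_e}\prod_x(2^{d_x}d_x!)^{-1}$. Summing over the colors of the loops gives \eqref{eq:weight}.
\end{proof}

Count red as $+1$ and blue as $-1$. Given the spins, the colors of the marks at $x$ are independent with mean $c_x^2-s_x^2=\cos\theta_x$. Hence the field $(\cos\theta_x)$ can be sampled as in the Edwards--Sokal coupling: give the sign $+$ to the chords and independent uniform signs to the loops, then take the limiting average of the signs of the marks at each vertex.

\section{Optimal constants for $k=1$ and $k=2$}

\paragraph{Reflection clusters.} We first recall the bonds of \cite{DF}. In this section, we assume that $w$ is non-increasing on $[0,\pi]$. When $k=2$, we also assume that $\tilde w(\theta)=w(\theta)+w(\theta+\pi)$ is non-increasing on $[0,\pi/2]$. Both conditions hold if $w=\rho(\cos\theta)$ with $\rho$ non-decreasing and convex. They thus cover the weights of \cite[Theorem 4.5]{DF} and all the weights \eqref{eq:AM}.

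Let $R_1$ be a reflection of $\U$ which does not fix the angle $0$. Write $\theta_x=R_1^{\eps_x}\theta_x^*$, with $\eps_x\in\{0,1\}$ and $\theta^*_x$ on the same side of the axis as $0$. On an edge $(xy)$, put $w_0=w(\theta_x^*-\theta_y^*)$ and $w_1=w(R_1\theta_x^*-\theta_y^*)\leq w_0$. Then
$$
w(\theta_x-\theta_y)=w_1+(w_0-w_1)\ind_{\eps_x=\eps_y}.
$$
Given the spins, select one of the two terms proportionally to its value, independently on each edge, and open the bond if it is the second one. Given $\theta^*$ and the bonds, $\eps$ vanishes on the clusters meeting $\partial$ and is an independent fair coin on each other cluster. For any bounded $g$ with $g\circ R_1=-g$, it follows that
\begin{equation}\label{eq:ES1}
\langle g(\theta_x)\rangle=\E\big(g(\theta_x^*)\ind_{x\leftrightarrow\partial}\big).
\end{equation}

Next, let $R_1,R_2$ have perpendicular axes and not fix $0$. Write $\theta_x=R_1^{\eps_x}R_2^{\eps'_x}\theta^*_x$, with $\theta^*_x$ in the quadrant of $0$. Define $w_0,w_1$ as above, and $w_2,w_{12}$ in the same way from $R_2$ and $R_1R_2$. Then $w(\theta_x-\theta_y)$ equals
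$$
w_{12}+(w_2-w_{12})\ind_{\eps_x=\eps_y}+(w_1-w_{12})\ind_{\eps'_x=\eps'_y}+(w_0+w_{12}-w_1-w_2)\ind_{\eps_x=\eps_y,\,\eps'_x=\eps'_y}.
$$
The monotonicity of $w$ gives $w_1,w_2\geq w_{12}$. The last coefficient is $\tilde w(\alpha-\alpha')-\tilde w(\alpha+\alpha')\geq0$, where $\alpha,\alpha'\in[0,\pi/2]$ are the angles from one side of the quadrant to $\theta_x^*$ and $\theta_y^*$. The four terms correspond to opening no bond, bond $1$, bond $2$, and both bonds. As before, if $g\circ R_1=g\circ R_2=-g$, then
\begin{equation}\label{eq:ES2}
\langle g(\theta_x)\rangle=\E\big(g(\theta_x^*)\ind_{x\stackrel{1}{\leftrightarrow}\partial,\ x\stackrel{2}{\leftrightarrow}\partial}\big).
\end{equation}

Fix $x\in V^\circ$ and let $m_j=\langle\cos j\theta_x\rangle$. Let $P_1$ be the probability of the event in \eqref{eq:ES1} for the axis $\pi/2$, and $P_2$ that of the event in \eqref{eq:ES2} for the axes $\pm\pi/4$. These are the two denominators in \eqref{eq:DF}.

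\begin{thm}\label{thm:sharp}
Let $k\in\{1,2\}$. On every graph, the following bounds hold.
\begin{enumerate}
\item Under the above assumptions, $\frac2\pi P_k\leq m_k\leq P_k$.
\item If $w$ is absolutely monotone, $\frac\pi4P_k\leq m_k\leq P_k$.
\item For the Villain and XY models,
$$
\frac\pi4\leq\frac{m_k}{P_k}\leq\frac\pi4\cdot\frac1{1-m_k^2/3}.
$$
\end{enumerate}
The constants in (1) and (2) are optimal for the respective classes of weights.
\end{thm}

Both $m_k$ and $P_k$ turn out to depend only on the law of $\theta_x$, so no local surgery is needed. The monotonicity of the density of $\theta_x$ used in the proof is due to Cohen-Alloro and Peled \cite{CP}.

\begin{proof}
Applying \eqref{eq:ES1} and \eqref{eq:ES2} to $g(\theta)=\sgn\cos k\theta$ gives
\begin{equation}\label{eq:sgn}
P_k=\langle\sgn\cos k\theta_x\rangle.
\end{equation}
Let $F$ be the density of $\theta_x$, which is even and continuous. Take $0\leq\theta<\theta'\leq\pi/k$, and let $R_1$ be the reflection exchanging $\theta$ and $\theta'$. Use \eqref{eq:ES1} or \eqref{eq:ES2} with $g$ equal to a non-negative bump near $\theta$, extended by antisymmetry. We get $F(\theta)\geq F(\theta')$ if $k=1$, and $F(\theta)+F(\theta+\pi)\geq F(\theta')+F(\theta'+\pi)$ if $k=2$. In both cases, the density of $k\theta_x$ modulo $2\pi$ is even and non-increasing on $[0,\pi]$. Its law is then a mixture of the uniform laws on $[-a,a]$, $0<a\leq\pi$. Under such a law, $\cos$ has mean $(\sin a)/a$ and $\sgn\cos$ has mean $\min(a,\pi-a)/a$. Since
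$$
\tfrac2\pi\min(a,\pi-a)\leq\sin a\leq\min(a,\pi-a),
$$
this proves (1).

As $F\in L^2$, we can expand \eqref{eq:sgn} in Fourier series:
\begin{equation}\label{eq:series}
P_k=\frac4\pi\Big(m_k-\frac{m_{3k}}3+\frac{m_{5k}}5-\cdots\Big).
\end{equation}
If $w$ is absolutely monotone, the events in \eqref{eq:onepoint} are nested, so $m_1\geq m_2\geq\dots\geq0$. The series is then alternating with non-increasing terms, whence $m_k-m_{3k}/3\leq\frac\pi4P_k\leq m_k$. This proves (2). For (3), Lemma \ref{lem:logconcave} gives $m_k>0$ and $m_{3k}\leq m_k^3$.

For optimality, consider a single edge. In the XY model, $m_k/P_k$ tends to $1$ as $\beta\to\infty$, and to $\pi/4$ as $\beta\to0$ by (3). Finally, convolve the indicator of $[-\frac\pi{2k},\frac\pi{2k}]$ with the uniform density on $[-\epsilon,\epsilon]$ and add $\epsilon$. For small $\epsilon$ this weight satisfies both monotonicity assumptions, and $m_k/P_k\to2/\pi$ as $\epsilon\to0$.
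\end{proof}

\paragraph{Convergence of the ratios.} Consider an infinite, connected, locally finite graph, and finite sets $\Lambda_N\ni x$ increasing to its vertex set. We set $\theta=0$ outside $\Lambda_N$.

\begin{Prop}\label{prop:limit}
For the Villain and XY models and $k\in\{1,2\}$, the ratio $m_k/P_k$ converges as $N\to\infty$. The limit is $\pi/4$ whenever $m_k\to0$. This is the case on $\Z^2$ at every temperature.
\end{Prop}

\begin{proof}
By Ginibre's inequality \cite{Ginibre}, each $m_j$ is non-decreasing in the coupling constants of the XY model, hence non-increasing in $N$. The same monotonicity in $N$ holds for the Villain model, which is a limit of XY models on subdivided edges \cite[Appendix A]{AHPS}. So every $m_j$ converges. The remainder after $l$ terms in \eqref{eq:series} is at most $4/(\pi(2l+1))$, uniformly in $N$, so $P_k$ converges too. If $\lim m_k>0$, the ratio converges because $P_k\geq m_k$. Otherwise, it tends to $\pi/4$ by Theorem \ref{thm:sharp}(3). On $\Z^2$, all infinite-volume Gibbs measures are rotation invariant by the Mermin--Wagner theorem \cite[Chapter 9]{FV}, so $m_k\to0$.
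\end{proof}

\section{No bond representation for $k\geq3$}

\paragraph{An example.} For $k=3$, the natural candidate discussed in \cite[Section 5.3]{DF} is the following event on the cable system. For each of the axes $\pi/6$, $-\pi/6$ and $\pi/2$, the point $x$ is joined to $\partial$ by a path along which the spin avoids this axis. Consider the Villain model on $\{-n,\dots,n\}$, with $\partial=\{\pm n\}$ and $x=0$. Then $\langle\cos3\theta_0\rangle\asymp e^{-(1+4)nt/2}$. The event occurs as soon as the spin stays in $(-\pi/6,5\pi/6)$ on the left half and in $(-\pi/2,\pi/6)$ on the right half. This has probability of order $e^{-(1+9/4)nt/2}$, which is much larger. We now show that no other choice of bonds does better.

\paragraph{Bond rules.} A \emph{bond rule} with $r$ types is a measurable symmetric map from $\U^2$ to the probability measures on subsets of $\{1,\dots,r\}$. Given the spins, each edge $(xy)$ independently receives a set of open types, with the law associated with $(\theta_x,\theta_y)$. Let $\mc F$ be an increasing family of subsets of $\{1,\dots,r\}$. We denote by $\mc E_x$ the event
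$$
\{j:x\text{ is joined to }\partial\text{ by open bonds of type }j\}\in\mc F.
$$
This includes the two events in \eqref{eq:DF}. On the cable system, it also includes all finite unions and intersections of events of the form ``$x$ is joined to $\partial$ by a path along which the spin stays in a given open subset of $\U$''.

\begin{thm}\label{thm:nogo}
Consider the Villain or XY model at any temperature, and let $k\geq3$. For every bond rule and every increasing family $\mc F$, there is an integer $D$ with the following property. No constant $C$ satisfies
\begin{equation}\label{eq:hyp}
C^{-1}\P(\mc E_x)\leq\langle\cos k\theta_x\rangle\leq C\,\P(\mc E_x)
\end{equation}
for all finite connected graphs of maximal degree at most $D$, all one-point boundaries $\partial$ and all $x\in V^\circ$.
\end{thm}

We argue by contradiction, and assume in the rest of this section that \eqref{eq:hyp} holds for each $D$ with some constant $C=C(D)$. Testing it on $k$ long parallel arms will show that the types fall into $k$ groups, each of which transports a unit charge within a half circle. For $k\geq3$, two of these half circles overlap by more than a quarter of $\U$. The two groups can then share an arm at a cost lower than that of charge two, which is impossible.

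\paragraph{Networks.} A \emph{network} $H$ is a finite connected graph with two ordered terminals. We write $e$ for a single edge, $HH'$ for series composition, $H^*$ for $H$ with its terminals exchanged, and $H^{[M]}$ for $M$ copies of $H$ in parallel. Let $W_H$ be the density of the angle between the terminals under free boundary conditions, and let $m_j(H)$ be its Fourier coefficients. Lemma \ref{lem:logconcave} applies to them. For $S\subset\{1,\dots,r\}$, define
$$
T_H^S(\theta,\theta')=W_H(\theta-\theta')\,\P(\text{every type in $S$ joins the terminals}\mid\text{their angles are }\theta,\theta').
$$
We view $T_H^S$ as a positivity preserving operator on $L^2(\U)$. Then
$$
T^S_{HH'}=T^S_HT^S_{H'},\qquad T^S_{H^*}=(T^S_H)^*,\qquad m_j(HH')=m_j(H)m_j(H').
$$
We also allow the trivial network reduced to one vertex, for which $T^S_H$ is the identity and $m_j=1$. Put $a_j=m_j(e)$ and $h_S=T_e^S(0,\cdot)$, so that $0\leq h_S\leq\|W_e\|_\infty$.

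Our test graphs are made of networks $G_1,\dots,G_d$, the \emph{arms}, placed in parallel between two vertices $y$ and $x$, and of one more edge joining $y$ to the boundary vertex. With $Z=\int\prod_lW_{G_l}$, we have
\begin{equation}\label{eq:theta1}
Z\langle\cos k\theta_x\rangle=a_k\sum_{j_1+\dots+j_d=k}\ \prod_{l=1}^dm_{j_l}(G_l).
\end{equation}
A type joins $x$ to $\partial$ if and only if it is open on the extra edge and crosses some arm. Hence
\begin{equation}\label{eq:theta2}
\max_\sigma I_\sigma\leq Z\,\P(\mc E_x)\leq\sum_\sigma I_\sigma,\qquad I_\sigma=\iint h_{S_1\cup\dots\cup S_d}(\theta)\prod_{l=1}^dT_{G_l}^{S_l}(\theta,\theta')\,d\theta\,d\theta',
\end{equation}
where $\sigma$ ranges over the tuples $(S_1,\dots,S_d)$ whose union is in $\mc F$.

If $H$ is non-trivial, $W_H$ is smooth and has positive Fourier coefficients. It therefore has a unique maximum, at $0$, and this maximum is non-degenerate. Since $W_{H^{[M]}}$ is proportional to $W_H^M$, Laplace's method applies as $M\to\infty$. The second moment $\epsilon_M$ of $W_{H^{[M]}}$ is of order $1/M$, its fourth moment is $O(M^{-2})$, and its mass outside any fixed neighborhood of $0$ is exponentially small. For fixed $\kappa\in\R$ and $\delta\in(0,\pi]$, we get
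\begin{equation}\label{eq:laplace}
\int_{-\delta}^\delta\cos(\kappa\phi)\,W_{H^{[M]}}(\phi)\,d\phi=1-\frac{\kappa^2}2\epsilon_M+O(M^{-2}).
\end{equation}

Say that a non-negative $f\in L^2(\U)$ is a \emph{unit state} for $S$ if $T^S_Hf=m_1(H)f$ for every network $H$.

\begin{Lem}\label{lem:split}
There are sets $S_1,\dots,S_k$ with union $S\in\mc F$, and unit states $f_1,\dots,f_k$ for these sets, such that $\int h_S\,f_1\cdots f_k>0$.
\end{Lem}

\begin{Lem}\label{lem:state}
A unit state $f$ for a set $S$ has a continuous version, and each point of $\{f>0\}$ lies in an open half circle contained in $\{f>0\}$. Moreover, let $J\subset\{f>0\}$ be a closed arc and $H_L=(ee)^{[L]}$. For every large enough $L$, there is $\delta>0$ such that $T^S_{H_LH_L}(\theta,\theta')\geq1/4$ for almost all $\theta,\theta'\in J$ with $|\theta-\theta'|\leq\delta$.
\end{Lem}

We first deduce the theorem, and prove the two lemmas afterwards.

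\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Take $S_l$ and $f_l$ from Lemma \ref{lem:split}, with $f_l$ continuous. There is a point $\theta_*$ in the support of $h_S\,d\theta$ at which all the $f_l$ are positive. For $l=1,2,3$, choose an open half circle which contains $\theta_*$ and is contained in $\{f_l>0\}$. The three centers are at distance less than $\pi/2$ from $\theta_*$, so two of them, say the first two, are at distance less than $\pi/2$ from each other. Hence $\{f_1>0\}\cap\{f_2>0\}$ contains a closed arc $J$ of length $\pi/\kappa$, with $1<\kappa<2$, which has $\theta_*$ in its interior.

Choose $L$ and $\delta\leq1$ such that the conclusion of Lemma \ref{lem:state} holds on $J$ for both $S_1$ and $S_2$. Put $B=H_LH_L$, $p=1/(4\|W_B\|_\infty)$ and $\Gamma=B^{[M]}$. Given the terminal angles, the $M$ copies of $B$ are independent. For almost all $\theta,\theta'\in J$ with $|\theta-\theta'|\leq\delta$, each copy is crossed by all of $S_1$ with probability at least $p$, and similarly for $S_2$. For such angles,
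$$
T_\Gamma^{S_1\cup S_2}(\theta,\theta')\geq\big(1-2(1-p)^M\big)W_\Gamma(\theta-\theta').
$$
Let $\alpha$ be the midpoint of $J$ and $g(\theta)=\cos(\kappa(\theta-\alpha))\ind_J(\theta)$. We have $g(\theta+\phi)\geq\cos(\kappa(\theta+\phi-\alpha))$ for $\theta\in J$ and $|\phi|\leq\delta$. As $W_\Gamma$ is even, for large $M$ this yields
$$
T_\Gamma^{S_1\cup S_2}g\geq\lambda g,\qquad\lambda=\big(1-2(1-p)^M\big)\int_{-\delta}^\delta\cos(\kappa\phi)W_\Gamma(\phi)\,d\phi.
$$
By \eqref{eq:laplace} and $\kappa<2$, we can fix $M$ so large that $\lambda>m_2(\Gamma)$.

Consider the test graph with $k-1$ arms, each made of $2n+2$ copies of $\Gamma$ in series. Its maximal degree does not depend on $n$. Let $\sigma=(S_1\cup S_2,S_3,\dots,S_k)$, and let $Q$ be the tensor product of the $k-1$ corresponding operators $T_\Gamma$. It is self-adjoint because $\Gamma^*=\Gamma$. Define
$$
v(\theta_2,\dots,\theta_k)=\int h_S(\theta)\,T_\Gamma^{S_1\cup S_2}(\theta,\theta_2)\prod_{l\geq3}T_\Gamma^{S_l}(\theta,\theta_l)\,d\theta.
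$$
Bounding $1$ from below by $h_S(\theta')/\|W_e\|_\infty$ in \eqref{eq:theta2} gives $I_\sigma\geq\|Q^nv\|^2/\|W_e\|_\infty$. The function $X=g\otimes f_3\otimes\dots\otimes f_k$ satisfies $QX\geq\Lambda X$ with $\Lambda=\lambda\,m_1(\Gamma)^{k-2}$. Denoting scalar products by $(\cdot,\cdot)$, we have $(v,X)\geq\Lambda\int h_S\,g\,f_3\cdots f_k>0$ by the choice of $\theta_*$. Since $\|Q^nv\|\,\|X\|\geq(v,Q^nX)\geq\Lambda^n(v,X)$, we obtain
$$
Z\,\P(\mc E_x)\geq c\,\big(\lambda\,m_1(\Gamma)^{k-2}\big)^{2n}
$$
with $c>0$ independent of $n$.

On the other hand, Lemma \ref{lem:logconcave} gives $m_j(\Gamma)\leq m_1(\Gamma)\big(m_2(\Gamma)/m_1(\Gamma)\big)^{j-1}$ for all $j\in\Z$. Thus $\prod_lm_{j_l}(\Gamma)\leq m_2(\Gamma)m_1(\Gamma)^{k-2}$ when $j_1+\dots+j_{k-1}=k$. As $\sum_jm_j(\Gamma)^2<\infty$, \eqref{eq:theta1} implies
$$
Z\langle\cos k\theta_x\rangle\leq c'\big(m_2(\Gamma)\,m_1(\Gamma)^{k-2}\big)^{2n}.
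$$
Letting $n\to\infty$ contradicts \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
We work in the Hilbert space $\bigoplus_\sigma L^2(\U^k)$, where $\sigma=(S_1,\dots,S_k)$ ranges over the tuples with union in $\mc F$. To a tuple of networks $\mathbf H=(H_1,\dots,H_k)$, we associate
$$
U_{\mathbf H}=\bigoplus_\sigma\bigotimes_{l=1}^k\frac{T^{S_l}_{H_l}}{m_1(H_l)}.
$$
The operator $A=U_{(e,\dots,e)}$ is compact and self-adjoint. Let $\mc U_D$ be the set of the $U_{\mathbf H}$ such that, in every $H_l$, the terminals have degree at most $D$ and the other vertices have degree at most $2D$. It contains the identity and $A$, and it is stable under products and adjoints. Define the vector $v$ by
$$
v_\sigma(\theta_1,\dots,\theta_k)=\int h_{S_1\cup\dots\cup S_k}(\theta)\prod_lT_e^{S_l}(\theta,\theta_l)\,d\theta,
$$
and define $u$ in the same way with $h$ replaced by $1$. Then $0\leq v\leq\|W_e\|_\infty u$. We apply \eqref{eq:hyp}, \eqref{eq:theta1} and \eqref{eq:theta2} with the arms $eH_le$. For $U_{\mathbf H}\in\mc U_D$, and with constants that depend on $D$ but not on $\mathbf H$, this gives
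\begin{equation}\label{eq:compare}
(v,U_{\mathbf H}u)\asymp\sum_{j_1+\dots+j_k=k}\ \prod_{l=1}^ka_{j_l}^2\,\frac{m_{j_l}(H_l)}{m_1(H_l)}.
\end{equation}

\textit{Long arms.} The sequence $(a_j)$ is log-concave, and $a_2<a_1^2$. The strict inequality is clear for the Villain model, and for the XY model it is the Tur\'an inequality $I_0I_2<I_1^2$ for Bessel functions \cite{TN}. For $a_2/a_1<s<a_1$, we then have $a_j\leq a_1s^{j-1}$, with equality only at $j=1$. Hence $\prod_la_{j_l}<a_1^k$ for every term of \eqref{eq:compare} except $(1,\dots,1)$. If we add $n$ edges in series to every $H_l$, the right-hand side of \eqref{eq:compare} therefore tends to $a_1^{2k}$ as $n\to\infty$, by dominated convergence.

In particular, $\|A^nv\|^2\leq\|W_e\|_\infty(v,A^{2n}u)$ is bounded. By the spectral theorem, $A^{2n}v$ converges in norm to some $\Psi\geq0$. Applying \eqref{eq:compare} to $A^{2n}U$ and to $A^{2n}UA^{2n}$, and letting $n\to\infty$, we find $c_D,C_D\in(0,\infty)$ such that
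\begin{equation}\label{eq:Psi}
(\Psi,Uu)\geq c_D,\qquad0\leq(\Psi,U\Psi)\leq C_D\qquad\text{for all }U\in\mc U_D.
\end{equation}

\textit{A common fixed vector.} Let $U\in\mc U_D$, and let $f$ be a finite linear combination of elements of $\mc U_D\Psi$. By \eqref{eq:Psi}, $(f,(U^*U)^nf)$ is bounded in $n$. The spectral measure of $f$ for $U^*U$ is thus carried by $[0,1]$, and $\|Uf\|\leq\|f\|$. So $\mc U_D$ acts by contractions on the closed linear span of $\mc U_D\Psi$. As in the ergodic theorem of Alaoglu and Birkhoff \cite{AB}, let $\Phi$ be the unique element of minimal norm in the closed convex hull of $\mc U_D\Psi$. This hull is mapped into itself by $\mc U_D$, so $\Phi$ is fixed by $\mc U_D$.

We have $\Phi\geq0$, and $(\Phi,u)\geq c_D$ by \eqref{eq:Psi}, so $\Phi\neq0$. For all $U\in\mc U_D$, $(\Phi,U\Psi)=(\Phi,\Psi)=(\Phi,v)$. Passing to the closed convex hull gives $(\Phi,v)=\|\Phi\|^2>0$. The spaces of vectors fixed by $\mc U_D$ decrease with $D$ and lie in the finite-dimensional space $\ker(A-1)$, so they are eventually constant. Taking $D$ large enough, we can therefore assume that $\Phi$ is fixed by every $U_{\mathbf H}$.

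\textit{Marginals.} Choose $\sigma$ with $(\Phi_\sigma,v_\sigma)>0$, and let $f_l$ be the integral of $\Phi_\sigma$ over all the variables but the $l$-th. Taking all the networks trivial except $H_l$ shows that $f_l$ is a unit state for $S_l$. Since $\Phi_\sigma$ vanishes almost everywhere on the set where $f_1\otimes\dots\otimes f_k$ does, we conclude that
$$
0<(f_1\otimes\dots\otimes f_k,v_\sigma)=a_1^k\int h_S\,f_1\cdots f_k.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:state}]
Write $W=W_{H_L}$, $T=T^S_{H_L}$ and $m=m_1(H_L)$, and let $\epsilon_L$ be the second moment of $W$. We have $W*f\geq Tf=mf$. For a smooth function $g\geq0$, Taylor's formula and \eqref{eq:laplace} give
$$
0\leq\int f\,(W*g-mg)=\frac{\epsilon_L}2\int f\,(g''+g)+O(L^{-2}).
$$
Letting $L\to\infty$ shows that the distribution $f''+f$ is a non-negative measure. In particular, $f$ has a Lipschitz version, whose derivative has bounded variation. Suppose that $\{f>0\}\neq\U$, and let $(a,a+\ell)$ be one of its components. We integrate $g(\theta)=\sin(\pi(\theta-a)/\ell)$ against $f''+f$ on this interval. Both $f$ and $g$ vanish at the endpoints, so we get $(1-\pi^2/\ell^2)\int_a^{a+\ell}fg\geq0$. Hence $\ell\geq\pi$, which proves the claim about half circles.

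Let $J'$ be a compact neighborhood of $J$ on which $f\geq c>0$. For almost every $\theta\in J$,
$$
\int\big(W(\theta-\phi)-T(\theta,\phi)\big)d\phi\leq\frac{W*f(\theta)-mf(\theta)}c+\int_{\U\setminus J'}W(\theta-\phi)\,d\phi.
$$
As $f$ is continuous, the right-hand side tends to $0$ uniformly on $J$. Take $L$ so large that it is at most $1/8$. Then take $\delta$ such that $\int\min(W(\theta-\phi),W(\theta'-\phi))\,d\phi\geq3/4$ whenever $|\theta-\theta'|\leq\delta$. For almost all such $\theta,\theta'\in J$, we get $\int\min(T(\theta,\phi),T(\theta',\phi))\,d\phi\geq1/2$. The kernel $T$ is symmetric, so Jensen's inequality gives
$$
T^S_{H_LH_L}(\theta,\theta')=\int T(\theta,\phi)\,T(\theta',\phi)\,d\phi\geq\frac14.\qedhere
$$
\end{proof}

\section{Extensions, questions and open problems}

\subsection{The Heisenberg model}

Theorem \ref{thm:main} extends to spins $u_x\in S^2$ with weights $\sum_nb_n\big(\frac{1+u_x\cdot u_y}2\big)^n$, $b_n\geq0$, and thus to the Heisenberg model. We take $u=(1,0,0)$ on $\partial$. The half angle is replaced by a uniform unit vector $z\in\mathbb C^2$, with $u^1+iu^2=2\bar z_1z_2$ and $u^3=|z_1|^2-|z_2|^2$. Then $(1+u_x\cdot u_y)/2=(z_x^*z_y)(z_y^*z_x)$, and $z=(1,1)^T/\sqrt2$ on $\partial$.

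Strands and marks are now oriented, with $n_e$ strands in each direction on $e$, and pairings match incoming ends with outgoing ends. The complex version of \eqref{eq:wick} has the prefactor $1/(d+1)!$, so we replace $2^{d_x}d_x!$ by $(d_x+1)!$ in \eqref{eq:weight}. The observables $u^1\pm iu^2$ correspond to the matrices $2E_{12}$ and $2E_{21}$, where $E_{ab}$ are the elementary matrices. Their squares vanish, and $l$ alternating marks again contribute $2^l$ on a loop and $2^{l-1}$ on a chord. Hence \eqref{eq:main} holds with $u^1\pm iu^2$ in place of $e^{\pm i\theta}$. Averaging $(u^1+iu^2)^k$ over the rotations around the first axis gives the Legendre polynomial $L_k(u^1)$, by Laplace's formula. Therefore
$$
\langle L_k(u^1_x)\rangle=\P\big((x,1),\dots,(x,k)\text{ lie on $k$ distinct chords}\big).
$$

\subsection{Questions and open problems}

\paragraph{Incipient infinite cluster.} The convergence of the ratios was suggested in \cite{DF} together with the existence of an incipient infinite cluster; see \cite{Rigas} for a proposed approach to the latter. Proposition \ref{prop:limit} does not use such a measure, and we do not construct it. Non-integer charges, also raised in \cite{DF}, are not addressed here either.

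\paragraph{Weaker assumptions on the weight.} For $w=\rho(\cos\theta)$, condition \eqref{eq:AM} asks that all the derivatives of $\rho$ be non-negative. One derivative suffices for $k=1$, and two for $k=2$.

\smallskip

\textbf{Question:} If $\rho',\dots,\rho^{(k)}\geq0$, is $\langle\cos k\theta_x\rangle$ non-negative on every graph, and does it have a cluster representation?

\paragraph{Boxes of $\Z^2$.} Theorem \ref{thm:nogo} concerns bounds that are uniform over graphs of bounded degree, as are those in \eqref{eq:DF}. It does not exclude a bond rule that works only in boxes of $\Z^2$, in some range of temperatures.

\smallskip

\textbf{Question:} In boxes of $\Z^2$ at low temperature, does the event of the example in Section 5 have the same exponent as $\langle\cos3\theta_x\rangle$?

\end{document}
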